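\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\supp}{supp}

\keywords{monoid algebra, half-factorial domain, maximal common divisor, Gauss's lemma, transfer homomorphism}
\subjclass[2020]{Primary: 13F15, 13A05, 20M25; Secondary: 20M13, 13F05}

\begin{document}

\title{On the ascent of half-factoriality to monoid algebras}
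\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atomic domain is half-factorial if any two factorizations of the same element have the same length. In 1974, Gilmer and Parker determined which monoid algebras are factorial. We determine which monoid algebras over a field are half-factorial, with no restriction on the field or on the torsion-free monoid $M$ of exponents. The algebra is half-factorial precisely when $M$ is root-closed, its unit group satisfies the ascending chain condition on cyclic subgroups, and $M$ is half-factorial and satisfies a weak form of Gauss's lemma, stated in terms of maximal common divisors. In particular, half-factoriality, unlike atomicity, does not depend on the field. If $M$ is not factorial, then its algebra over an arbitrary domain $R$ is half-factorial precisely when the same conditions hold and $R$ is a UFD. The monoids that occur need not be Krull, but we prove that each admits a transfer homomorphism onto a Krull monoid of class number at most two. We list all those that are finitely generated or have rank two.
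\end{abstract}

\maketitle

\section{Introduction}

A commutative cancellative monoid is atomic if each nonunit is a sum of atoms, and an atomic monoid is half-factorial if the number of atoms in such a sum depends only on the element. A half-factorial domain (HFD) is an integral domain whose multiplicative monoid is half-factorial. For a domain $R$ and a torsion-free monoid $M$, a basic problem is to read off the factorization properties of the monoid algebra $R[M]$ from $R$ and $M$. Gilmer and Parker~\cite{GP74} solved it for unique factorization: $R[M]$ is a UFD if and only if $R$ is a UFD, $M$ is factorial, and the unit group of $M$ satisfies the ascending chain condition on cyclic subgroups.

For the weaker properties studied in~\cite{AAZ90}, the problem is harder. Gilmer raised it for atomicity~\cite[page~189]{rG84}. Roitman~\cite{mR93} and Coykendall and Gotti~\cite{CG19} showed that atomicity does not ascend. Gotti and Rabinovitz~\cite{GR25} then used a pair of elements without a maximal common divisor (MCD) to construct an atomic rank-one monoid none of whose monoid domains is atomic. The existence of MCDs does not restore ascent~\cite{BGHL26}. Moreover, the algebra of Grams' monoid is atomic over some fields and not over others~\cite{GKP26}, so atomicity admits no criterion in terms of the monoid alone. For the chain condition on principal ideals and the finite factorization property, see~\cite{AJ15,mB25,hK01}. Here we consider the other classical weakening of unique factorization.

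\begin{question} \label{q:main}
For which torsion-free monoids $M$ and domains $R$ is $R[M]$ half-factorial?
\end{question}

Answers are known in special classes. Carlitz~\cite{lC60} proved that a ring of algebraic integers is half-factorial if and only if its class number is at most two, and Zaks~\cite{aZ80} obtained the same criterion for polynomial rings over Krull domains. It also holds for Krull monoid algebras, whose class groups are known~\cite{lC81} and have prime divisors in every class~\cite{FW22,hK01}. Coykendall~\cite{jC97} proved that $R$ is integrally closed whenever $R[X]$ is half-factorial. Gotti~\cite{fG20} settled the case of additive monoids of nonnegative rationals over a field, where no non-factorial examples occur. The Krull case is not the whole story: if $D$ is an integrally closed domain containing a field $F$, then $F + XD[X]$ is half-factorial~\cite{CDZ06}, and this ring is a monoid algebra over $F$ whenever $D$ is. To our knowledge, no general criterion has been given, even over a field.

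Our criterion involves only divisibility in $M$. Call a finite nonempty subset of $M$ \emph{primitive} if all its common divisors are units. In a factorial monoid the sumset of two primitive sets is primitive, which is a form of Gauss's lemma. The following definition lets this fail by at most one atom.

\begin{definition} \label{def:sg}
A half-factorial monoid $M$ is \emph{semi-Gaussian} if it satisfies the following conditions.
\begin{enumerate}
\item[(G1)] Any two MCDs of the same finite subset of $M$ have the same length.
\item[(G2)] If $S$ and $T$ are primitive, then each MCD of $S+T$ is a unit or an atom.
\item[(G3)] If $S$, $T$, and $S+T$ are primitive and $g \in \gp(M)$ satisfies $g+S+T \subseteq M$, then $g = g_1+g_2$ for some $g_1,g_2 \in \gp(M)$ with $g_1+S \subseteq M$ and $g_2+T \subseteq M$.
\item[(G4)] If $S,T,V$ and $S+T$, $S+V$, $T+V$ are primitive, then so is $S+T+V$.
\end{enumerate}
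\end{definition}

\begin{main-theorem}
Let $M$ be a torsion-free monoid.
\begin{enumerate}
\item For a field $F$, the algebra $F[M]$ is half-factorial if and only if $M$ is root-closed and semi-Gaussian and its unit group satisfies the ascending chain condition on cyclic subgroups.
\item Assume that $M$ is not factorial. For a domain $R$, the algebra $R[M]$ is half-factorial if and only if $R$ is a UFD and $M$ satisfies the conditions in part~(1).
\end{enumerate}
\end{main-theorem}

Thus a half-factorial monoid algebra over a field is integrally closed, and it stays half-factorial under any change of the field, including a change of characteristic. The theorem answers Question~\ref{q:main} except when $M$ is factorial and $R$ is not. In that case $R[M]$ is a polynomial ring over a group ring, and we do not treat it. Nor do we characterize atomicity, for which Gilmer's problem remains.

In Section~\ref{sec:background}, we fix terminology and record two facts about group algebras.

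In Section~\ref{sec:sg}, we study semi-Gaussian monoids. Our main tool is the \emph{defect} of a finite set, which measures how much common divisibility appears only in its iterated sumsets. We prove that the defect takes only the values $0$, $\frac12$, and $1$. From this we deduce that Carlitz's bound persists in general: every semi-Gaussian monoid has a transfer homomorphism onto a Krull monoid of class number at most two.

In Section~\ref{sec:ascent}, we prove the Main Theorem. We then list the finitely generated monoids and the rank-two monoids with half-factorial algebras, and we give a family of non-Krull examples in higher rank.

\section{Background} \label{sec:background}

\subsection{General Notation}

We write $\nn$ and $\nn_0$ for the positive and the nonnegative integers. For a set $P$, the free abelian group $\zz^{(P)}$ with basis $P$ is ordered coordinatewise, $\nn_0^{(P)}$ is its positive cone, and minima are taken coordinatewise. For subsets $S$ and $T$ of an abelian group, $S+T$ is their sumset, and $nS$ is the sumset of $n$ copies of $S$. Finite subsets are always assumed to be nonempty.

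\subsection{Commutative Monoids}

Monoids are commutative and cancellative, and we write them additively. Let $M$ be a monoid with unit group $\uu(M)$ and Grothendieck group $G := \gp(M)$. We call $M$ \emph{torsion-free} if $G$ is, and the \emph{rank} of $M$ is that of $G$. The monoid $M$ is \emph{root-closed} if $ng \in M$ with $g \in G$ and $n \in \nn$ implies $g \in M$. It is \emph{factorial} if it is atomic and every atom is prime; groups are factorial. A common divisor $d \in M$ of a finite subset $S$ of $M$ is an \emph{MCD} of $S$ if $S-d$ is primitive.

If $M$ is half-factorial, then the number of atoms in a factorization extends to a homomorphism $\ell \colon G \to \zz$, called the \emph{length}. The elements of $M$ of length $0$ are the units, and those of length $1$ are the atoms. Every finite subset of $M$ then has an MCD, namely any common divisor of largest length. We also write $\ell$ for the length on the multiplicative group of the quotient field of an HFD.

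A surjective homomorphism $\varphi \colon M \to B$ onto a monoid with trivial unit group is a \emph{transfer homomorphism} if $\varphi^{-1}(0) = \uu(M)$ and, for all $a \in M$, each divisor of $\varphi(a)$ is the image of a divisor of $a$. See~\cite{GH06} for general background.

\subsection{Monoid Algebras}

Let $F$ be a field and $G$ a torsion-free abelian group. The \emph{support} $\supp f$ of a nonzero $f \in F[G]$ is its set of exponents. Since $G$ can be totally ordered, the units of $F[G]$ are the nonzero monomials. We use two results of Gilmer and Parker (\cite{GP74}; see also \cite[Section~14]{rG84}):
\begin{itemize}
\item $F[G]$ is a GCD-domain, so its irreducibles are prime;
\item $F[G]$ is a UFD if $G$ satisfies the ascending chain condition on cyclic subgroups.
\end{itemize}
A subgroup $C$ of $G$ is \emph{pure} if $G/C$ is torsion-free.

\begin{lemma} \label{lem:content}
Let $C$ be a pure subgroup of $G$.
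\begin{enumerate}
\item Every divisor in $F[G]$ of a nonzero element of $F[C]$ has its support in a coset of $C$.
\item Every nonzero $f \in F[G]$ can be written as $f = cf'$, where $c \in F[C]$ and no nonunit of $F[C]$ divides $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $F[G]$ is graded by the totally orderable group $G/C$, so divisors of homogeneous elements are homogeneous. This gives~(1). For~(2), write $f = \sum_i X^{g_i}f_i$ with $f_i \in F[C]$ and with the $g_i$ in distinct cosets of $C$, and let $c$ be a GCD of the $f_i$ in $F[C]$.
\end{proof}

We take convex hulls in $\qq \otimes G$. The Newton polytope of a product is the sum of the Newton polytopes of the factors; that is, $\supp fg$ and $\supp f + \supp g$ have the same convex hull.

\begin{lemma} \label{lem:hull}
Let $M$ be a root-closed monoid with $\gp(M) = G$, and let $S$ be a finite subset of $M$. Then every element of $G$ in the convex hull of $S$ belongs to $M$. Consequently, for nonzero $f,g \in F[G]$, we have $fg \in F[M]$ if and only if $\supp f + \supp g \subseteq M$.
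\end{lemma}

\begin{proof}
A positive integer multiple of such an element is a sum of elements of $S$.
\end{proof}

\section{Semi-Gaussian Monoids} \label{sec:sg}

\subsection{The Defect of a Finite Set}

Let $M$ be a half-factorial monoid, and set $G := \gp(M)$. For finite subsets $S$ and $T$ of $G$, define
\[
\mu(S) := \max\{\ell(g) : g \in G \text{ and } S \subseteq g+M\}, \qquad \delta(S,T) := \mu(S+T) - \mu(S) - \mu(T).
\]
The maximum exists because $\ell(g) \le \min \ell(S)$, and $S-g$ is primitive for every $g$ attaining it. Note that $\mu(g+S) = \ell(g) + \mu(S)$. The integer $\delta(S,T)$ is nonnegative and does not change when $S$ or $T$ is translated.

\begin{lemma} \label{lem:reformulation}
Condition \textup{(G1)} holds if and only if $\mu(S) = 0$ for every primitive set $S$. When it holds, \textup{(G2)}, \textup{(G3)}, and \textup{(G4)} are respectively equivalent to the following statements about finite subsets $S,T,V$ of $G$.
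\begin{enumerate}
\item[(G2$'$)] $\delta(S,T) \le 1$.
\item[(G3$'$)] If $\delta(S,T) = 0$ and $S+T \subseteq M$, then $S+t \subseteq M$ and $T-t \subseteq M$ for some $t \in G$.
\item[(G4$'$)] If $\delta(S,T) = \delta(S,V) = \delta(T,V) = 0$, then $\delta(S+T,V) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (G1), and let $S$ be primitive. Take $g = b-c$ attaining $\mu(S)$, with $b,c \in M$. Both $b$ and $c$ are MCDs of $c+S$, so $\mu(S) = \ell(g) = 0$. Conversely, if $\mu$ vanishes on primitive sets, then every MCD of a finite set $S \subseteq M$ has length $\mu(S)$, which gives (G1). In that case a finite subset of $M$ is primitive if and only if $\mu$ vanishes on it. The other equivalences follow by translating $S$, $T$, and $V$ to primitive sets.
\end{proof}

For the rest of this subsection, assume that $M$ is semi-Gaussian. The sequence $\mu(nS)$ is superadditive, and $n\mu(S) \le \mu(nS) \le n\mu(S) + n-1$ by (G2$'$). We may therefore define
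\[
\gamma(S) := \lim_{n \to \infty} \frac{\mu(nS)}{n} \qquad \text{and} \qquad \eps(S) := \gamma(S) - \mu(S) \in [0,1].
\]
We call $\eps(S)$ the \emph{defect} of $S$; it is invariant under translation. Since $\delta(nS,nT)$ is bounded, $\gamma(S+T) = \gamma(S) + \gamma(T)$. Hence
\begin{equation} \label{eq:cocycle}
\eps(S+T) = \eps(S) + \eps(T) - \delta(S,T).
\end{equation}

\begin{prop} \label{prop:table}
Every finite subset of $G$ has defect $0$, $\frac12$, or $1$. The possibilities for a sumset are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
(\eps(S),\eps(T)) & (0,0) & (0,\frac12) & (\frac12,\frac12) & (\frac12,1) & (1,1) & (0,1) \\ \hline
\delta(S,T) & 0 & 0 & 1 & 1 & 1 & 0 \text{ or } 1 \\
\eps(S+T) & 0 & \frac12 & 0 & \frac12 & 1 & 1 - \delta(S,T)
\end{array}
\]
\end{prop}

\begin{proof}
Suppose that $\delta(S,S) = 0$. Applying (G4$'$) to the sets $(n-1)S$, $S$, $S$, we obtain by induction that $\delta(nS,S) = 0$ for all $n$. Hence $\mu(nS) = n\mu(S)$, and $\eps(S) = 0$. If instead $\delta(S,S) = 1$, then $2\eps(S) = 1 + \eps(2S) \ge 1$. Therefore no set has defect in the interval $(0,\frac12)$.

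Now suppose that $\eps(S) = 1-\eta$ with $0 < \eta < \frac12$, and let $n$ be the least integer with $n\eta > \frac12$. Then $n\eta < 1$. Since $\eps(nS) \equiv n\eps(S) \pmod{\zz}$, we get $\eps(nS) = 1 - n\eta \in (0,\frac12)$, a contradiction. This proves the first assertion.

Every column of the table except the third follows from~\eqref{eq:cocycle}, because $\delta$ takes values in $\{0,1\}$ and $\eps$ takes values in $[0,1]$. For the third, let $\eps(S) = \eps(T) = \frac12$. By the first paragraph, $\delta(S,S) = \delta(T,T) = 1$. Thus $2S$ and $2T$ have defect $0$, and so does their sumset $2(S+T)$. The fifth column then shows that $\eps(S+T) \ne 1$. As $\eps(S+T)$ is an integer, it equals $0$.
\end{proof}

\subsection{The Structure of Semi-Gaussian Monoids}

Let $P = P_1 \sqcup P_2$ be a set with $|P_2| \neq 1$. Define the \emph{weight} $w \colon \zz^{(P)} \to \frac12\zz$ to be the homomorphism with $w(p) = 1$ for $p \in P_1$ and $w(p) = \frac12$ for $p \in P_2$, and set
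\[
B(P_1,P_2) := \{x \in \nn_0^{(P)} : w(x) \in \zz\}.
\]
This is a Krull monoid. Its class group is trivial if $P_2$ is empty and has order two otherwise.

\begin{example} \label{ex:krull}
The monoid $B(P_1,P_2)$ is semi-Gaussian. It is half-factorial with length $w$, and $\mu(S) = \lfloor w(\min S) \rfloor$. The minimum of a primitive set is $0$ or an element of $P_2$, so (G1) holds. Moreover, $\delta(S,T) = 1$ if neither $w(\min S)$ nor $w(\min T)$ is an integer, and $\delta(S,T) = 0$ otherwise. This gives (G2$'$) and (G4$'$). If $w(\min S) \in \zz$, then $t := -\min S$ works in (G3$'$).

By contrast, the half-factorial Krull monoid $\{(a,b) \in \nn_0^2 : 3 \mid a+b\}$ violates (G4): for $S := \{(3,0),(1,2)\}$, the sets $S$ and $2S$ are primitive, but $3S$ is not.
\end{example}

The next theorem shows that these monoids govern all semi-Gaussian monoids. The lattice-ordered group in the proof is obtained by a construction of Lorenzen~\cite{pL39}.

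\begin{theorem} \label{thm:structure}
Let $M$ be a semi-Gaussian monoid, and set $G := \gp(M)$. There exist a set $P = P_1 \sqcup P_2$ with $|P_2| \ne 1$ and a homomorphism $\varphi \colon G \to \zz^{(P)}$ with the following properties.
\begin{enumerate}
\item $\gamma(S) = w(\min \varphi(S))$ for every finite subset $S$ of $G$. In particular, $\ell = w \circ \varphi$.
\item $\varphi$ restricts to a transfer homomorphism from $M$ onto $B(P_1,P_2)$.
\item If a finite subset $S$ of $G$ lies in a coset of $\ker \varphi$ but not in a coset of $\uu(M)$, then $\eps(S) = 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The finite subsets of $G$ form a commutative semigroup under sumsets; let $\Lambda$ be its Grothendieck group. Since sumsets distribute over unions, the rule
\[
([S]-[A]) \wedge ([T]-[A]) := [S \cup T] - [A]
\]
makes $\Lambda$ a lattice-ordered group. The function $\gamma$ induces a homomorphism $\Lambda \to \frac12\zz$, which preserves order because $\gamma(S \cup T) \le \gamma(T)$. The set $\Lambda_0 := \{x \in \Lambda : \gamma(|x|) = 0\}$ is a convex lattice subgroup on which $\gamma$ vanishes. On the lattice-ordered group $\Lambda/\Lambda_0$, every strictly positive element has $\gamma$-value at least $\frac12$. Its positive cone is therefore a GCD-monoid with the ascending chain condition on principal ideals, and hence is free. Thus we may identify $\Lambda/\Lambda_0$ with $\zz^{(P)}$ for some set $P$.

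Let $w$ be the homomorphism that $\gamma$ induces on $\zz^{(P)}$, and let $\varphi(g)$ be the image of $[\{g\}]$. The image of $[S]$ is $\min\varphi(S)$, which gives the formula in~(1). We check below that $w$ takes only the values $1$ and $\frac12$ on $P$, and we let $P_1$ and $P_2$ be the corresponding subsets.

(2) For $a \in M$ we have $\gamma(\{0,a\}) = 0$, so $\min(0,\varphi(a)) = 0$. Thus $\varphi(M) \subseteq \nn_0^{(P)}$, and the elements of $M$ with image $0$ are the units. We will use the following observation:
\begin{equation} \label{eq:null}
\text{if } S \subseteq M \text{ and } \eps(S) = 0, \text{ then } \varphi(d) = \min\varphi(S) \text{ for every MCD } d \text{ of } S.
\end{equation}
Indeed, $\varphi(d) \le \min\varphi(S)$, and both sides have weight $\mu(S) = \gamma(S)$.

Write $\varphi_p$ for the $p$-th coordinate of $\varphi$. The elements $\min\varphi(S)$ generate $\zz^{(P)}$, and the atoms and units of $M$ generate $G$. It follows that each $\varphi_p$ is odd on some atom, and that any two distinct coordinates differ on some atom. The image of an atom has weight $1$. Hence, for each $p \in P$, either $w(p) = 1$ and $p$ is the image of an atom, or $w(p) = \frac12$ and some atom $b$ has image $p+r$ with $r \in P \setminus \{p\}$ and $w(r) = \frac12$. In particular, $|P_2| \neq 1$ and $\varphi(M) \subseteq B(P_1,P_2)$.

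We claim that for each $p \in P_2$ there is a finite set $S_p \subseteq M$ with $\min\varphi(S_p) = p$. Take $b$ and $r$ as above, and take an atom $c$ with $\varphi_p(c) \neq \varphi_r(c)$. Exactly one of these two coordinates is nonzero, so $\min\varphi(\{b,c\}) \in \{p,r\}$. If this minimum is $p$, we are done. If it is $r$, then $\{b,c\}$ has defect $\frac12$, and $2\{b,c\}$ has defect $0$. By~\eqref{eq:null}, some divisor $d$ of $2b$ has image $2r$. Then $\varphi(2b-d) = 2p$, and we may take $S_p := \{b, 2b-d\}$.

For $p,q \in P_2$, the set $S_p + S_q$ has defect $0$, so $p+q \in \varphi(M)$ by~\eqref{eq:null}. Hence $\varphi(M) = B(P_1,P_2)$.

It remains to lift divisors. By induction it suffices to show that if $a \in M$ and $x \in B(P_1,P_2)$ satisfy $w(x) = 1$ and $x \le \varphi(a)$, then $x$ is the image of a divisor of $a$. Factor $a$ into atoms, and assume that none of them has image $x$. Then $x = p+q$ with $p,q \in P_2$, and we can write $a = a_1+a_2$ in $M$ with $p \le \varphi(a_1)$ and $q \le \varphi(a_2)$. The sets $S_p \cup \{a_1\}$ and $S_q \cup \{a_2\}$ have defect $\frac12$. Their sumset contains $a$ and has defect $0$, and by~\eqref{eq:null} its MCDs have image $p+q$.

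(3) By part~(1), $\gamma(S) = \ell(s)$ for every $s \in S$. So $\eps(S)$ is an integer. If it were $0$, then $S \subseteq g+M$ for some $g$ with $\ell(g) = \ell(s)$ for all $s \in S$, and so $S \subseteq g + \uu(M)$.
\end{proof}

\section{Ascent of Half-Factoriality to Monoid Algebras} \label{sec:ascent}

Throughout this section, $M$ is a torsion-free monoid, $G := \gp(M)$, and $F$ is a field.

\subsection{Prime Elements and Root Closure}

Roitman~\cite{mR93} detects MCDs by means of polynomials that cannot be split into two nonconstant factors. The next lemma supplies such polynomials with prescribed exponents. It applies even when $G$ contains large divisible subgroups.

\begin{lemma} \label{lem:primes}
Assume that $M$ is half-factorial but not factorial. For every finite subset $S$ of $G$ and all $c_1,c_2 \in F^\times$, there is a prime element $f$ of $F[G]$ such that
\[
S \subseteq \supp f \subseteq S+M
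\]
and the set of nonzero coefficients of $f$ is $\{c_1,-c_1,c_2\}$.
\end{lemma}

\begin{proof}
Since $M$ is not a group, it has an atom $m$, and $G = G' \oplus \zz m$ with $G' := \ker\ell$. The group $G'$ is nonzero, as otherwise $M \cong \nn_0$. Set $Y := X^m$ and $A := F[Y,Y^{-1}]$, so that $F[G] = A[G']$.

Take $m' \in M$ with nonzero $G'$-component, and a homomorphism $\lambda \colon G' \to \qq$ that is positive on this component. Order $G'$ totally by first comparing the values of $\lambda$. For $s \in S$ and a large integer $N$, the $G'$-component of $v := s+Nm'$ exceeds that of every element of $S$.

Let $h := c_1\sum_{s \in S} X^s$, and let $a \in A$ be the lowest coefficient of $h$ as an element of $A[G']$. The polynomials $(1-Y^j)/(1-Y)$, for distinct primes $j$, are pairwise coprime. So we can choose a prime $j$, different from the characteristic of $F$, such that $S$ and $S+jm$ are disjoint and $1-Y^j$ has a prime factor $\pi \in A$ that does not divide $a$. Set
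\[
f := c_2X^v + (1-Y^j)h.
\]
Then $f$ has the required support and coefficients. In $A[G']$, its highest coefficient is a unit, all its other coefficients are divisible by $\pi$, and its lowest coefficient is not divisible by $\pi^2$.

We conclude with Eisenstein's argument. Let $f = f_1f_2$. The highest coefficients of $f_1$ and $f_2$ are units of $A$. The image of $f$ in $(A/\pi A)[G']$ is a monomial, so each $f_i$ is congruent to its highest term modulo $\pi$. If both $f_i$ had at least two terms, then $\pi^2$ would divide the lowest coefficient of $f$. Hence one of them is a unit. Thus $f$ is irreducible, and therefore prime.
\end{proof}

We will repeatedly use the following observation. Let $R$ be a domain with quotient field $F$. If $f \in R[M]$ is prime in $F[G]$ and no nonunit monomial of $R[M]$ divides $f$, then $f$ is irreducible in $R[M]$. Note also that if $R[M]$ is half-factorial, then so are $R$ and $M$, because the divisors of a monomial are monomials. In that case $\ell(X^g) = \ell(g)$ for all $g \in G$.

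The counting argument in the next proof is adapted from Coykendall's proof~\cite{jC97} that $R$ is integrally closed when $R[X]$ is half-factorial.

\begin{prop} \label{prop:root-closed}
If $F[M]$ is half-factorial, then $M$ is root-closed.
\end{prop}

\begin{proof}
We may assume that $M$ is not a group. Take a nonzero $g \in G$ and $n \in \nn$ with $ng \in M$. Then $\ell(g) \ge 0$. Order $G$ totally by first comparing lengths, in such a way that $g$ is positive. Call an element of $F[G]$ \emph{normalized} if its lowest term is $1$.
\smallskip

\noindent \textsc{Claim.} If a product $q = p_1 \cdots p_k$ of normalized primes of $F[G]$ belongs to $F[M]$, then so does every $p_i$.
\smallskip

\noindent \textsc{Proof of Claim.} We use induction on $k \ge 1$. Choose $h_i \in G$ such that $X^{h_i}p_i$ has primitive support. Then $X^{h_i}p_i$ is irreducible in $F[M]$, and $h_i \in M$ because $0 \in \supp p_i$. Comparing lengths gives
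\[
\ell(q) + \ell(h_1) + \dots + \ell(h_k) = k.
\]
Since $\ell(q) \ge 1$, some $h_i$ is a unit of $M$, and the corresponding $p_i$ belongs to $F[M]$. We check that $q/p_i \in F[M]$ as well. Otherwise, let $e$ be the smallest exponent of $q/p_i$ outside $M$. The terms of $q/p_i$ below $e$ contribute to $q$ only exponents in $M$, and those above $e$ contribute only exponents above $e$. Hence $e \in \supp q$, which is impossible. The claim now follows by induction.
\smallskip

Take $m \in M$ with $\ell(m) > \ell(g)$, and set $q := (1+X^m)^n - (-X^g)^n \in F[M]$. This element is normalized, and $nm$ is its only exponent of largest length. A divisor of $q$ in $F[G]$ whose exponents all have the same length therefore divides $X^{nm}$ and is a unit. Since the difference between the largest and the smallest length of an exponent is additive on products, the number of nonunit factors in a factorization of $q$ in $F[G]$ is bounded. So $q$ is a product of primes, which we may normalize. Its divisor $1+X^g+X^m$ is a product of some of these primes, and hence belongs to $F[M]$ by the claim. Thus $g \in M$.
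\end{proof}

\subsection{The Main Theorem}

We first prove that the conditions are necessary over a field.

\begin{prop} \label{prop:necessity}
If $F[M]$ is half-factorial, then $M$ is root-closed and semi-Gaussian, and $\uu(M)$ satisfies the ascending chain condition on cyclic subgroups.
\end{prop}

\begin{proof}
The monoid $M$ is root-closed by Proposition~\ref{prop:root-closed}. Suppose that $0 \ne \zz u_1 \subsetneq \zz u_2 \subsetneq \cdots$ in $\uu(M)$. Then $1-X^{u_{n+1}}$ properly divides $1-X^{u_n}$ for every $n$, which is impossible in an HFD.

Factorial monoids are semi-Gaussian by Example~\ref{ex:krull}, since units play no role in Definition~\ref{def:sg}. So assume that $M$ is not factorial. For each finite subset $S$ of $G$, fix a prime $f_S$ of $F[G]$ with $S \subseteq \supp f_S \subseteq S+M$, as in Lemma~\ref{lem:primes}. By Lemma~\ref{lem:hull}, for finite sets $S_1,\dots,S_k$ and $g \in G$,
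\begin{equation} \label{eq:dictionary}
X^g f_{S_1} \cdots f_{S_k} \in F[M] \quad \Longleftrightarrow \quad g+S_1+\dots+S_k \subseteq M.
\end{equation}
In particular, $X^gf_S$ is irreducible in $F[M]$ whenever $g+S$ is primitive.

(G1) If $d$ is an MCD of $S$, then $X^{-d}f_S$ is irreducible. So $\ell(d) = \ell(f_S)-1$ does not depend on~$d$.

(G2) Let $S$ and $T$ be primitive, and let $d$ be an MCD of $S+T$. Then $X^{-d}f_Sf_T$ is a nonunit of $F[M]$ of length $2-\ell(d)$. Hence $\ell(d) \le 1$.

(G3) Let $S$, $T$, and $S+T$ be primitive, and suppose that $g+S+T \subseteq M$. An MCD of $g+S+T$ can be absorbed into $g_1$, so we may assume that $g+S+T$ is primitive. Then $\ell(g) = 0$ by Lemma~\ref{lem:reformulation}. Thus $X^gf_Sf_T$ has length $2$ and is a product of two irreducibles of $F[M]$. By~\eqref{eq:dictionary}, neither of them is a monomial. As $f_S$ and $f_T$ are prime in $F[G]$, these two irreducibles are scalar multiples of $X^{g_1}f_S$ and $X^{g_2}f_T$, where $g_1+g_2 = g$. Then $g_1+S \subseteq M$ and $g_2+T \subseteq M$.

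(G4) Let $S,T,V$ and their pairwise sumsets be primitive, and suppose that $S+T+V$ has a nonunit MCD $d$. Then $\ell(d) = 1$ by (G2), so $X^{-d}f_Sf_Tf_V$ has length $2$. As before, it is a product of two irreducibles that are not monomials. After permuting $S,T,V$, these are scalar multiples of $X^{g_1}f_S$ and $X^{g_2}f_Tf_V$, where $g_1+g_2 = -d$. Since $\mu(S) = \mu(T+V) = 0$, it follows from~\eqref{eq:dictionary} that $\ell(g_1) \ge 0$ and $\ell(g_2) \ge 0$. This contradicts $\ell(g_1+g_2) = -1$.
\end{proof}

For the converse, we construct the length function of $F[M]$ explicitly. The ring $F[G]$ need not be atomic, but its non-atomic part will turn out to have defect $1$, so it can be handled as a single factor.

\begin{prop} \label{prop:sufficiency}
If $M$ is root-closed and semi-Gaussian and $\uu(M)$ satisfies the ascending chain condition on cyclic subgroups, then $F[M]$ is half-factorial.
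\end{prop}

\begin{proof}
For nonzero $f,g \in F[G]$, let $\mu(f)$, $\gamma(f)$, $\eps(f)$, and $\delta(f,g)$ denote the corresponding invariants of the supports. By Lemma~\ref{lem:hull}, these invariants depend only on convex hulls. Hence $\gamma(fg) = \gamma(f) + \gamma(g)$, and Proposition~\ref{prop:table} and (G4$'$) apply to products of elements of $F[G]$.
\smallskip

\noindent \textsc{Claim 1.} Every nonzero $f \in F[G]$ is a product of finitely many primes of $F[G]$ and an element $f_0$ all of whose nonunit divisors have defect $1$.
\smallskip

\noindent \textsc{Proof of Claim 1.} Let $\varphi$ be as in Theorem~\ref{thm:structure}, and set $N := \ker\varphi$ and $U := \uu(M)$. Both are pure subgroups of $G$, the latter because $M$ is root-closed, and $U \subseteq N$. By Lemma~\ref{lem:content}, we can write $f = cf'$, where $c \in F[N]$ and no nonunit of $F[N]$ divides $f'$. The function
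\[
h \longmapsto \sum_{p \in P} \big( \max\varphi_p(\supp h) - \min\varphi_p(\supp h) \big) \in \nn_0
\]
is additive on products and positive on the nonunit divisors of $f'$. So $f'$ is a unit or a product of irreducibles, which are prime.

Next, write $c = uf_0$, where $u \in F[U]$ and no nonunit of $F[U]$ divides $f_0$. The ring $F[U]$ is a UFD, and its irreducibles remain irreducible in $F[G]$ by Lemma~\ref{lem:content}(1). So $u$ is also a unit or a product of primes. Finally, the support of a nonunit divisor of $f_0$ lies in a coset of $N$ but not in a coset of $U$. It has defect $1$ by Theorem~\ref{thm:structure}(3). This proves Claim~1.
\smallskip

For a nonzero $f \in F[G]$, define
\[
L(f) := \gamma(f) + \sum_p (1-\eps(p))\,v_p(f),
\]
where $p$ runs over the primes of $F[G]$ of defect less than $1$, up to associates, and $v_p(f)$ is the multiplicity of $p$ in $f$. The sum is finite by Claim~1, and $L(fg) = L(f)+L(g)$. Since a product of elements of defect $1$ has defect $1$, Claim~1 also lets us write
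\begin{equation} \label{eq:normal-form}
f = e\,p_1 \cdots p_a\,q_1 \cdots q_b \qquad \text{with} \qquad L(f) = \gamma(f) + a + \tfrac b2,
\end{equation}
where the $p_i$ are primes of defect $0$, the $q_j$ are primes of defect $\frac12$, and $e$ either is a unit of $F[G]$ or has defect $1$.

Let $f$ be a nonzero nonunit of $F[M]$. If $f$ is a monomial with exponent $m$, then $L(f) = \ell(m) \ge 1$. Otherwise, either $a+b \ge 1$ or $\eps(f) = 1$, and $\gamma(f) \ge \eps(f)$ because $\mu(f) \ge 0$. In all cases $L(f) \ge \frac12$. Therefore $F[M]$ is atomic, and it is half-factorial once we prove the following.
\smallskip

\noindent \textsc{Claim 2.} $L(f) = 1$ for every irreducible $f$ of $F[M]$.
\smallskip

\noindent \textsc{Proof of Claim 2.} This is clear for monomials, so assume that $f$ is not a monomial. Then $\supp f$ is primitive, and~\eqref{eq:normal-form} gives $L(f) = \eps(f) + a + \frac b2$. We have the following restriction:
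\begin{equation} \label{eq:no-split}
\delta(g,h) = 1 \text{ whenever } f = gh \text{ with } g \text{ and } h \text{ nonunits of } F[G].
\end{equation}
Indeed, $\supp g + \supp h \subseteq M$ by Lemma~\ref{lem:hull}. If $\delta(g,h)$ were $0$, then (G3$'$) would give a factorization $f = (X^tg)(X^{-t}h)$ into nonunits of $F[M]$. We now use Proposition~\ref{prop:table} in three cases.
\smallskip

\noindent \textsc{Case 1:} $b \ge 1$. Any subproduct of~\eqref{eq:normal-form} containing at least one $q_j$ has defect $\frac12$ or $0$, according as it contains an odd or an even number of them. If $a \ge 1$, then $\delta(p_1,f/p_1) = 0$. If $b \ge 3$, then $\delta(q_1q_2, f/(q_1q_2)) = 0$. Both contradict~\eqref{eq:no-split}. Hence $a = 0$, and either $b = 1$ and $\eps(f) = \frac12$, or $b = 2$ and $\eps(f) = 0$. In both cases $L(f) = 1$.
\smallskip

\noindent \textsc{Case 2:} $a = b = 0$. Then $f = e$ has defect $1$, so $L(f) = 1$.
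\smallskip

\noindent \textsc{Case 3:} $b = 0$ and $a \ge 1$. Suppose that $e$ is a nonunit and $\delta(p_i,e) = 0$ for every $i$. Since $\delta$ vanishes on pairs of elements of defect $0$, repeated use of (G4$'$) gives $\delta(p_1 \cdots p_a, e) = 0$, contrary to~\eqref{eq:no-split}. So either $e$ is a unit or, after renumbering, $\delta(p_1,e) = 1$. In both cases $ep_1$ has defect $0$. If $a \ge 2$, then $\delta(ep_1, p_2 \cdots p_a) = 0$, again contrary to~\eqref{eq:no-split}. Hence $a = 1$ and $\eps(f) = 0$, so $L(f) = 1$.
\end{proof}

We can now prove the result stated in the introduction.

\begin{main-theorem}
Let $M$ be a torsion-free monoid.
\begin{enumerate}
\item For a field $F$, the algebra $F[M]$ is half-factorial if and only if $M$ is root-closed and semi-Gaussian and its unit group satisfies the ascending chain condition on cyclic subgroups.
\item Assume that $M$ is not factorial. For a domain $R$, the algebra $R[M]$ is half-factorial if and only if $R$ is a UFD and $M$ satisfies the conditions in part~(1).
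\end{enumerate}
\end{main-theorem}

\begin{proof}
Part~(1) follows from Propositions~\ref{prop:necessity} and~\ref{prop:sufficiency}.

For part~(2), let $F$ be the quotient field of $R$. Suppose first that $R$ is a UFD. The primes of $R$ remain prime in $R[M]$, so the GCD of the coefficients is multiplicative. Modulo units, the multiplicative monoid of $R[M]$ is therefore the direct product of those of $R$ and $F[M]$. Hence $R[M]$ is half-factorial if and only if $F[M]$ is.

It remains to show that $R$ is a UFD when $R[M]$ is half-factorial. Suppose that it is not. Since $R$ is atomic, it has an irreducible $a$ that divides a product $bc$ but divides neither $b$ nor $c$. Since $M$ is half-factorial but not factorial, it has an atom $m$ that divides a sum $s+t$ but divides neither $s$ nor $t$. By Lemma~\ref{lem:primes}, there are primes $f$ and $g$ of $F[G]$, with sets of coefficients $\{a,-a,b\}$ and $\{a,-a,c\}$, such that
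\[
\{m,s\} \subseteq \supp f \subseteq \{m,s\}+M \qquad \text{and} \qquad \{m,t\} \subseteq \supp g \subseteq \{m,t\}+M.
\]
Both belong to $R[M]$, and neither is divisible by a nonunit monomial. So both are irreducible in $R[M]$. On the other hand, $a$ divides every coefficient of $fg$, and $m$ divides every exponent of $fg$. Thus $fg = a \cdot X^m \cdot h$ for some $h \in R[M]$, and $h$ is a nonunit because it is not a monomial. This gives $2 = \ell(fg) \ge 3$, a contradiction.
\end{proof}

\subsection{Consequences and Examples}

Combining the Main Theorem with Theorem~\ref{thm:structure} yields explicit classifications. We begin with a class that contains all finitely generated monoids.

\begin{cor} \label{cor:fg}
Assume that $M$ has only finitely many atoms up to units. Then $F[M]$ is half-factorial if and only if $M \cong U \times B(P_1,P_2)$, where $P_1$ and $P_2$ are finite and $U$ is a group satisfying the ascending chain condition on cyclic subgroups.
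\end{cor}

\begin{proof}
Sufficiency follows from Example~\ref{ex:krull}. For necessity, let $\varphi$ be as in Theorem~\ref{thm:structure}, and set $U := \uu(M)$. Suppose that $x \in \ker\varphi \setminus U$. As $U$ is pure, the elements $nx$ with $n \in \nn$ are nonzero and pairwise distinct modulo $U$. By Theorem~\ref{thm:structure}(3), we have $\mu(\{0,nx\}) = -1$, so each $nx$ is a difference of two atoms. This is impossible, and hence $\ker\varphi = U$. Since $\varphi(G)$ is free, $M \cong U \times B(P_1,P_2)$. The set $P$ is finite because $M$ has finitely many atoms up to units.
\end{proof}

In rank two, non-Krull monoids appear. Let $Q$ be a nonzero subgroup of $\qq$, and let $A$ be a nonempty \emph{upper set} of $Q$, meaning that $A$ contains every element of $Q$ larger than one of its elements. Define
\[
M_A := \{(0,0)\} \cup \{(x,n) \in Q \times \nn : x \in nA\}.
\]

\begin{cor} \label{cor:rank-two}
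Assume that $M$ has rank two and is not factorial. Then $F[M]$ is half-factorial if and only if $M$ is isomorphic to $\{(a,b) \in \nn_0^2 : 2 \mid a+b\}$ or to one of the monoids $M_A$.
\end{cor}

\begin{proof}
Suppose that $F[M]$ is half-factorial, and let $\varphi$ be as in Theorem~\ref{thm:structure}. The group $\varphi(G)$ has rank $|P|$, so $|P| \in \{1,2\}$. If $|P| = 2$, then $\varphi$ is injective, and $P = P_2$ because $M$ is not factorial. This gives the first monoid.

If $|P| = 1$, then $\varphi = \ell$, and we can write $G = Q \times \zz$ with $Q := \ker\ell$ a nonzero subgroup of $\qq$. The pure subgroup $\uu(M)$ of $Q$ is trivial, as otherwise $M = Q \times \nn_0$ would be factorial. Let $A \times \{1\}$ be the set of atoms of $M$. By Lemma~\ref{lem:hull}, $A$ is an interval of $Q$. By Theorem~\ref{thm:structure}(3), every nonzero element of $Q$ is a difference of two elements of $A$, so $A$ is unbounded. After a change of sign, $A$ is an upper set, and $M = M_A$.

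Conversely, the first monoid is covered by Example~\ref{ex:krull}, so let $M := M_A$. This monoid has no nonzero units, and it is half-factorial with $\ell(x,n) = n$. Each $nA$ is an upper set. Suppose that $kx$ is a sum of $kn$ elements of $A$, and let $a$ be the least of them. Then $x \ge na$, so $x \in nA$. Hence $M$ is root-closed.

Call a finite subset $S$ of $G$ \emph{principal} if $S \subseteq s+M$ for some $s \in S$. A primitive principal set contains $0$, and a non-principal subset of $M$ does not. If all elements $(x_i,n_i)$ of a finite subset of $M$ have $n_i \ge 2$, write $x_i \in a_i + (n_i-1)A$ with $a_i \in A$; then $(\min_i a_i, 1)$ is a common divisor. So the smallest length of an element of a primitive set is $0$ if the set is principal and $1$ otherwise. This proves (G1), and it shows that $\mu(S)$ equals $\min\ell(S)$ for principal $S$ and $\min\ell(S)-1$ otherwise.

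A sumset is principal if and only if both summands are. Therefore $\delta(S,T) = 1$ if neither $S$ nor $T$ is principal, and $\delta(S,T) = 0$ otherwise. This gives (G2$'$) and (G4$'$). Finally, if $S \subseteq s+M$ with $s \in S$, then $t := -s$ works in (G3$'$).
\end{proof}

Our last example shows that (G3) does not follow from the other conditions. A monoid $C$ is \emph{pre-Schreier} if it has the following interpolation property (see~\cite{mZ87}): whenever $I$ and $J$ are finite subsets of $\gp(C)$ with $j-i \in C$ for all $i \in I$ and $j \in J$, there is $c \in \gp(C)$ with $c-I \subseteq C$ and $J-c \subseteq C$.

\begin{example} \label{ex:pullback}
Let $C$ be a root-closed torsion-free monoid, not necessarily atomic, and let $n \in \nn$. Set
\[
M := \{0\} \cup \big( C \times (\nn_0^n \setminus \{0\}) \big), \qquad \text{so that} \qquad F[M] = F + (Y_1,\dots,Y_n)F[C][Y_1,\dots,Y_n].
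\]
We claim that $F[M]$ is half-factorial if and only if $n = 1$ or $C$ is pre-Schreier. The case $n = 1$ is contained in~\cite{CDZ06}.

The monoid $M$ is root-closed and has no nonzero units. It is half-factorial, and $\ell(c,u)$ is the sum of the coordinates of $u$. Translate each finite subset $S$ of $G$ so that its $\zz^n$-components have minimum $0$, and let $S'$ be its projection to $\gp(C)$. Call $S$ \emph{open} if none of its $\zz^n$-components is $0$, \emph{principal} if $S \subseteq s+M$ for some $s \in S$, and \emph{deficient} otherwise.

If $u \neq 0$ or $S$ is open, then $(c,u)+S \subseteq M$ exactly when $u \ge 0$ and $c+S' \subseteq C$. It follows that the primitive translates of $S$ are given by elements of length $0$ when $S$ is open or principal, and by elements of length $1$ when $S$ is deficient. So (G1) holds.

A sumset is open if one of the summands is open, principal if both are principal, and deficient in the remaining cases. Hence $\delta(S,T) = 1$ if one of the two sets is deficient and the other is not principal, and $\delta(S,T) = 0$ otherwise. This gives (G2$'$) and (G4$'$).

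Condition (G3) holds when $S$ or $T$ is principal. For open $S$ and $T$, it says that whenever $c+S'+T' \subseteq C$, there is $c_1 \in \gp(C)$ with $c_1+S' \subseteq C$ and $c-c_1+T' \subseteq C$. This is the interpolation property for $I := -S'$ and $J := c+T'$. If $n = 1$, there are no open sets. If $n \ge 2$, every finite subset of $\gp(C)$ is the projection of an open set. The claim now follows from the Main Theorem.

For instance, when $n \ge 2$ the algebra is half-factorial for the non-atomic monoid $C = \qq_{\ge 0}$. It is not half-factorial for $C = \{(a,b) \in \nn_0^2 : 2 \mid a+b\}$, even though $F[C]$ itself is then half-factorial.
\end{example}

\end{document}
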